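\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\spi}{\underline\pi}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\bir}{bir}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
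\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{The Hopkins--Morel equivalence by birational localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the equivalence
$\MGL/(a_1,a_2,\dotsc)[1/c]\simeq H\Z[1/c]$ of Hopkins, Morel and Hoyois, for
essentially smooth schemes over a field of characteristic exponent $c$. It combines
one congruence from Quillen's elementary treatment of complex cobordism with
birational localization, and it uses neither the motivic Steenrod algebra nor the
norm residue theorem. A variant of the congruence shows that $c$ need not be inverted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to identify $\pi_*\MU$ with the Lazard ring $L$. One goes
through the Steenrod algebra. The other, due to Quillen \cite{Qui71}, uses power
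operations to show that every class of positive degree is decomposable modulo a prime,
and then counts ranks. We use the second method to prove the motivic form of this
computation. Choose arbitrary polynomial generators $a_n\in L_n$, $n\geq1$, and put
\[\Lambda=\MGL/(a_1,a_2,\dotsc).\]

\begin{theorem}[Hopkins--Morel, Hoyois]\label{thm:main}
Let $S$ be essentially smooth over a field of characteristic exponent $c$. Up to
homotopy there is a unique map $\varphi\colon\Lambda\to H\Z$ in $\SH(S)$ that preserves
the unit, and $\varphi[1/c]$ is an equivalence.
\end{theorem}

By uniqueness, $\varphi$ is the map induced by the Thom class of $H\Z$.

Hoyois's proof \cite{Hoy} follows the first method. It rests on the determination of all
stable operations in motivic cohomology, which needs the motives of symmetric powers
together with resolution of singularities \cite{VoeEM} or alterations \cite{HKO}; in
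characteristic zero, Hu \cite{Hu} has recently removed the use of resolution. Bachmann
and Hopkins \cite{BHop} have determined these operations at the characteristic, by means
of a new model for Eilenberg--Mac Lane spaces, and have deduced the integral equivalence.

The work closest to ours is that of Tausendpfund \cite{Tau}, who carries Quillen's
argument over to the normed spectrum $\MGL$ and argues by induction along the homotopy
$t$-structure. He treats a prime $\ell$ over fields of characteristic different from
$\ell$ that contain all $\ell$-power roots of unity. He computes the homotopy groups of
the $\ell$-completion of $\MGL$, and for this he takes as input the norm residue
theorem, whose proof itself depends on Voevodsky's work on Steenrod operations and
Eilenberg--Mac Lane spaces.

Our main observation is that no such computation is needed. Birational localization
turns motivic cohomology into a single copy of $\Z$, and it commutes with $\Omega^\infty$
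on connective objects, so that an unstable congruence survives it. After this
localization, Quillen's rank count works as it does in topology. The inputs to
Theorem~\ref{thm:main}, beyond homotopy purity and the calculus of orientations, are
Morel's theorems on connectivity and on $\pi_0$ of the sphere, Voevodsky's cancellation
theorem, norms of pointed motivic spaces, and the standard comparison theorem for $H\Q$.
We use no result of \cite{Hoy}, no Steenrod or Landweber--Novikov operations, no normed
ring structures, and no computation of slices.

\subsection*{Outline of the proof}
The rational case is known, so fix a prime $\ell\neq c$ and let $F$ be the fiber of
$\varphi/\ell$. Let $I=(a_1,a_2,\dotsc)\subset L$.
\begin{enumerate}
\item A translation trick shows that $H\Z$ is effective and that its positive weights are
birationally trivial (Lemma~\ref{lem:HZ}).
\item Every class in $\MGL^{0,0}$ of a finite connected complex is zero modulo
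$(\ell,I)$ (Proposition~\ref{prop:quillen}). This is Quillen's congruence; using a
$\mu_\ell$-torsor makes roots of unity unnecessary.
\item Hence the mod $\ell$ homotopy of $\MGL$ in nonnegative weights is decomposable,
both on stalks and after birational localization (Proposition~\ref{prop:dec}).
\item The statement on stalks shows that a lowest nonzero homotopy sheaf of $F$ has a
highest weight, in which it is birational. The birational statement and the rank count
show that it vanishes there (Proposition~\ref{prop:modl}).
\end{enumerate}
The proof is complete at the end of \S\ref{sec:HM}. Section~\ref{sec:p} is a supplement:
it replaces $\mu_\ell$ by $\alpha_p$ and recovers the integral equivalence of
\cite{BHop} over the same base schemes.

Several ingredients have precedents. Vishik's symmetric operations \cite{Vis} refine
Quillen's congruence for Levine--Morel cobordism. The Schubert cell argument of
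Lemma~\ref{lem:MGL} is Spitzweck's \cite{Spi}. Lemma~\ref{lem:HZ} is due to Voevodsky
\cite{VoeZero} in characteristic zero and to Levine \cite{Lev} in general, and our direct
proof is in the spirit of Suslin's rational contractibility \cite{Sus}. Birational
localization comes from Kahn and Sujatha \cite{KS}, and its compatibility with products
was exploited by Bachmann and Elmanto \cite{BE} to study the zero slice.

\section{Preliminaries}

We use $\infty$-categories and, unless another base is named, work over a perfect field
$k$. We write $\Sm/k$ for the smooth separated $k$-schemes of finite type and put
$T=\A^1/(\A^1\minus0)\simeq S^1\wedge\Gm$. Cohomology of pointed spaces is reduced. The
Thom and Euler classes of a vector bundle $V$ in $\MGL$-cohomology are $\thom(V)$ and
$e(V)$, and $\sigma^r$ is the Thom class of $T^r$.

\subsection{Connectivity and effectivity}
Let $\cP$ be the category of presheaves of spectra on $\Sm/k$. For $j\in\Z$ define a
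colimit-preserving functor
\[\omega_j\colon\SH(k)\to\cP,\qquad
(\omega_jE)(U)=\map(\Sigma^{j,j}\Sigma^\infty U_+,E),\]
and let $\spi_i(E)_j$ be the Nisnevich sheaf associated with $\pi_i\omega_jE$. We call
$j$ the weight. Since $\omega_j\Sigma^{2n,n}=\Sigma^n\omega_{j-n}$, the element $a_n$ has
bidegree $(i,j)=(n,n)$. Call $E$ \emph{$d$-connective} if $\spi_i(E)_*=0$ for $i<d$. We
need two theorems of Morel.
\begin{itemize}
\item[(M1)] The connective spectra define a $t$-structure, whose truncations truncate the
homotopy sheaves. The sphere $\one$ is connective, and a spectrum whose homotopy sheaves
vanish is zero \cite[\S5]{Mor04}, \cite{Mor05}.
\item[(M2)] The cokernel of the Hopf map
$\eta\colon\spi_0(\one)_{j-1}\to\spi_0(\one)_j$ is $\Z$ for $j=0$ and is zero for $j>0$
\cite[Remark 6.42]{Mor12}.
\end{itemize}

A motivic spectrum, or a motivic $S^1$-spectrum, is \emph{$n$-effective} if it lies in
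the localizing subcategory generated by the objects $\Gm^{\wedge n}\wedge U_+$, and
\emph{effective} if this holds for $n=0$. An object of $\cP$ is $n$-effective if its
motivic localization is. For $U\in\Sm/k$ and $Z\subset U$ closed,
\begin{equation}\label{eq:purity}
\operatorname{codim}Z\geq n\quad\Longrightarrow\quad
\Sigma^\infty\bigl(U/(U\minus Z)\bigr)\text{ is $n$-effective}.
\end{equation}
To see this, stratify $Z$ by smooth subschemes with trivial normal bundles and apply
homotopy purity \cite[Theorem 3.2.23]{MV}.

\subsection{Motivic cohomology}
The $n$th space of $H\Z$ is the presheaf $\Z_\tr(\A^n)/\Z_\tr(\A^n\minus0)$. By the
cancellation theorem \cite{VoeCanc} and \cite[Lectures 14--15]{MVW}, the motivic
localization of this presheaf, viewed in $\cP$, is
$\Sigma^n\omega_{-n}H\Z\simeq\Z(n)[2n]$. Moreover
\begin{equation}\label{eq:weights}
\omega_0H\Z\simeq\Z,\qquad\omega_jH\Z=0\quad\text{for }j>0.
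\end{equation}
As $\Z(n)$ lives in cohomological degrees $\leq n$, the spectrum $H\Z$ is connective. It
is oriented with the additive formal group law, and
\begin{equation}\label{eq:hurewicz}
H\Z\wedge\MGL\simeq\bigoplus_{n\geq0}\Sigma^{2n,n}H\Z\otimes\Z[b_1,b_2,\dotsc]_n
\end{equation}
\cite[\S6]{NSO}. The resulting Hurewicz map $L\to\Z[b_1,b_2,\dotsc]$ is the classical
one, so it is a rational isomorphism.

\begin{lemma}\label{lem:HZ}
For $n\geq0$, the presheaf $\omega_{-n}H\Z$ is $n$-effective. Consequently $H\Z$ is
effective.
\end{lemma}

\begin{proof}
Let $C(U)$ be the commutative monoid of effective finite correspondences from $U$ to
$\A^n$, and let $C^\circ(U)$ consist of those $\alpha$ whose support $|\alpha|$ misses
$U\times0$. The group completions are $\Z_\tr(\A^n)$ and $\Z_\tr(\A^n\minus0)$. As an
object of $\cP$, the first is $\colim_r\Sigma^{-r}\Sigma^\infty B^rC$, where the iterated
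bar construction $B^rC$ is a colimit of powers of $C$; likewise for the second. It is
therefore enough to show that each $\Sigma^\infty(C^s/(C^\circ)^s)$ is $n$-effective. The
$n$-effective objects form a tensor ideal, so we may take $s=1$.

The space $C/C^\circ$ is motivically equivalent to
$(C\times\A^n)/(C^\circ\times\A^n)$. The translation $(\alpha,v)\mapsto(\alpha+v,v)$ is
an automorphism of $C\times\A^n$. It carries $C^\circ\times\A^n$ onto the subpresheaf $W$
of pairs $(\alpha,v)$ such that the graph of $v$ misses $|\alpha|$. Supports of effective
correspondences commute with pullback, so the preimage of $W$ under
$\alpha\times\mathrm{id}\colon U\times\A^n\to C\times\A^n$ is the open complement of
$|\alpha|$. Writing $C$ as a colimit of representables and using that colimits are
universal, we get
\[(C\times\A^n)/W\simeq\colim_{\alpha\colon U\to C}
(U\times\A^n)/\bigl((U\times\A^n)\minus|\alpha|\bigr).\]
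Each $|\alpha|$ is finite over $U$, so \eqref{eq:purity} applies. Finally, $H\Z$ is the
colimit of the $\Gm$-suspension spectra of the $\omega_{-n}H\Z$, desuspended by
$\Sigma^{-n,-n}$, and these are effective.
\end{proof}

\subsection{The bottom cell of \texorpdfstring{$\MGL$}{MGL}}

\begin{lemma}\label{lem:MGL}
The cofibers of $\one\to\MGL$ and $\one\to\Lambda$ are built by colimits and extensions
from the spheres $T^n$, $n\geq1$. In particular $\MGL$ and $\Lambda$ are connective and
effective. Moreover $\spi_0(\MGL)_0=\Z$, and $\spi_0(\MGL)_j=0$ for $j>0$.
\end{lemma}

\begin{proof}
The spectrum $\MGL$ is a filtered colimit of spectra $T^{-r}\wedge\Th(V)$, where $V$ is
the tautological bundle of rank $r$ on a finite Grassmannian. Filter the Grassmannian by
open unions of Schubert cells, adding one cell at a time and starting with an open cell
that contains the base point. The open cell contributes $\one$, and by purity a cell of
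codimension $n\geq1$ contributes $T^n$. This proves the first claim for $\MGL$. It follows
for $\Lambda$, which is obtained from $\MGL$ by attaching suspensions of
$T^n\wedge\MGL$ with $n\geq1$.

The cofiber of the unit is thus $1$-connective, and $\spi_0(\one)_*\to\spi_0(\MGL)_*$ is
onto. It kills $\eta$, since $\MGL$ is oriented. Now apply (M2), and note that
$\spi_0(\MGL)_0$ maps onto $\spi_0(H\Z)_0=\Z$.
\end{proof}

By Lemma~\ref{lem:MGL} and \eqref{eq:weights}, restriction along the unit is an
equivalence $\map(\Lambda,H\Z)\simeq\map(\one,H\Z)$. This gives the existence and
uniqueness of $\varphi$ over $k$.

\section{Quillen's congruence}\label{sec:quillen}

A \emph{finite connected complex} is a pointed motivic space built by finite colimits
from spaces $S^1\wedge U_+$ with $U\in\Sm/k$. Such spaces are compact, and their class is
stable under $\Gm\wedge-$. All their cohomology classes are nilpotent. Indeed, products
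vanish on a suspension; and if a class on a pushout $X_1\sqcup_{X_0}X_2$ dies on
$X_1\vee X_2$, then it comes from $S^1\wedge X_0$ and has square zero.

\begin{proposition}\label{prop:quillen}
Let $\ell$ be a prime invertible in $k$, let $X$ be a finite connected complex, and let
$A=\MGL^{**}(X)$. Then $\MGL^{0,0}(X)\subset(\ell,I)A$.
\end{proposition}

\subsection{An Euler class}\label{sub:euler}
In this subsection $\ell$ is any prime and $X$ is any compact pointed motivic space.
Let $x\in\MGL^{0,0}(X)$. By compactness there are a vector bundle $V$ of rank $r\geq1$ on
a finite Grassmannian $G$ and a map of pointed motivic spaces
\[f\colon T^r\wedge X\to\Th(V),\qquad f^*\thom(V)=\sigma^rx.\]
For a vector bundle $Q$ on $B\in\Sm/k$, define $\theta_Q\in\MGL^{**}(X\wedge B_+)$ by
\[\sigma^r\theta_Q=f^*\bigl(\thom(V)\,e(V\boxtimes Q)\bigr).\]
This class is compatible with pullback in $B$. Put $m=(\ell-1)r$ and
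$u=((\ell-1)!)^r$. For $B=\PP^n$ with $n\geq m$ and
$Q=\cO(1)\oplus\dots\oplus\cO(\ell-1)$, we write it as
\[\theta=\sum_i\theta_it^i\in A[t]/t^{n+1},\qquad t=c_1(\cO(1)).\]
Here $e(V\boxtimes Q)$ is a power series in $t$ and the Chern classes of $V$, with
coefficients in $L$. Modulo $I$ it equals $\prod_{s=1}^r\prod_{i=1}^{\ell-1}(x_s+it)$,
where the $x_s$ are the Chern roots of $V$. The coefficient of $t^m$ in this product is
$u$, whence
\begin{equation}\label{eq:top}
\theta_m\equiv ux\pmod{IA}.
\end{equation}

\subsection{The diagonal}
Let $\pi\colon\tilde B\to B$ be a finite \'etale surjection in $\Sm/k$. For a smooth
quasi-projective $k$-scheme $Y$, let $RY$ be the Weil restriction of $Y\times\tilde B$
along $\pi$. By \cite[Theorem 3.3 and Proposition 3.13]{BHoy}, $R$ extends by sifted
colimits to a symmetric monoidal functor $N$ from pointed motivic spaces over $k$ to
pointed motivic spaces over $B$. It commutes with base change in $B$, turns a disjoint
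union of covers into a smash product, and satisfies
$N(Y/(Y\minus Z))\simeq RY/(RY\minus RZ)$ for $Z\subset Y$ closed. The diagonals
$Y\times B\to RY$ extend in the same way to a monoidal natural transformation
$\delta\colon Y_B\to N(Y)$.

Put $Q=\pi_*\cO/\cO$. Then $N\Th(V)$ is the Thom space of the vector bundle
$RV\to RG$. Over the diagonal $G\times B$ this bundle is $V\boxtimes\pi_*\cO$, and
$\delta$ is induced by the inclusion of $V$ in it. Hence
\begin{equation}\label{eq:diag}
\delta^*\thom(RV)=\thom(V)\,e(V\boxtimes Q).
\end{equation}
In the same way $N(T^r)=\Th((\pi_*\cO)^r)$, and $\delta$ pulls its Thom class back to
$\sigma^re(Q)^r$. By the Thom isomorphism,
$N(f)^*\thom(RV)=\thom((\pi_*\cO)^r)\,z$ for a unique $z\in\MGL^{0,0}(N(X))$. Put
$y=\delta^*z$. The identity $\delta\circ f=N(f)\circ\delta$ gives
\begin{equation}\label{eq:div}
\theta_Q=e(Q)^r\,y\qquad\text{in }\MGL^{**}(X\wedge B_+).
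\end{equation}
Suppose that the fiber of $\pi$ over $b\in B(k)$ is $\Spec k\sqcup B'$ with
$B'\neq\emptyset$, and use primes for the constructions attached to $B'\to\Spec k$. Over
$b$ we have $N(f)=f\wedge N'(f)$, so $z$ restricts to the external product of $x$ and
$z'$. Therefore
\begin{equation}\label{eq:fiber}
y|_b=x\,y'\qquad\text{with }y'\in\MGL^{0,0}(X).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:quillen}]
We may localize all groups at $\ell$, as this does not change $A/(\ell,I)A$. Let
$\tilde B_n$ and $B_n$ be the complements of the zero sections in $\cO(-1)$ and
$\cO(-\ell)$ over $\PP^n$. The $\ell$th power map $\pi\colon\tilde B_n\to B_n$ is a
$\mu_\ell$-torsor, hence finite \'etale, and $Q$ is the pullback of
$\cO(1)\oplus\dots\oplus\cO(\ell-1)$. Thus $\theta_Q$ is the image of $\theta$, and
$e(Q)^r$ is $t^m$ times a unit with constant term $u$. We have an exact Gysin sequence of
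$L[t]$-modules
\[A[t]/t^{n+1}\xrightarrow{[-\ell](t)}A[t]/t^{n+1}\to
\MGL^{**}(X\wedge B_{n+})\xrightarrow{\ \partial\ }A[t]/t^{n+1},\]
compatible with decreasing $n$. All coefficients of the series $[-\ell](t)$ lie in
$(\ell,I)$.

Take $n=2m$. Since $\partial\theta_Q=0$, equation \eqref{eq:div} gives
$t^m\partial y=0$, so $t^{m+1}$ divides $\partial y$. The restriction of $y$ to $B_m$ is
therefore the image of a polynomial $y_0+y_1t+\dots+y_mt^m$. By \eqref{eq:div} again, the
element $\theta-uy_0t^m$ of $A[t]/t^{m+1}$ dies on $B_m$, so it is a multiple of
$[-\ell](t)$. Comparing coefficients of $t^m$ and using \eqref{eq:top}, we find
$x\equiv y_0$ modulo $(\ell,I)A$.

Now $y_0=y|_b$ for any $b\in B_m(k)$. Choose $b$ in the image of $\tilde B_m(k)$. Then
\eqref{eq:fiber} gives $x\equiv xy'\equiv x(y')^2\equiv\dotsb$, and $y'$ is nilpotent.
\end{proof}

\section{Birational homotopy groups}

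A presheaf of spaces or of spectra on $\Sm/k$ is \emph{birational} if it takes finite
disjoint unions to products and inverts dense open immersions and the projections
$U\times\A^1\to U$. The constant sheaf $\Z$ is an example. Let $\bir\colon\cP\to\cP$ be
the localization onto the birational presheaves.

\begin{lemma}\label{lem:bir}\leavevmode
\begin{enumerate}
\item The functor $\bir$ preserves colimits and objectwise connectivity, inverts motivic
equivalences, and kills $1$-effective objects.
\item If $P\in\cP$ is objectwise connective, then $\bir$ inverts
$\Sigma^\infty\Omega^\infty P\to\Sigma^\infty\Omega^\infty\bir P$.
\item If $E\in\SH(k)$ and $\omega_{j+1}E=0$, then $\omega_jE$ is birational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Birational presheaves of spectra are closed under colimits and objectwise
truncations, which gives the first two claims. In a Nisnevich square over a connected
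scheme, either the open subscheme is empty and the \'etale map is an isomorphism, or both
open immersions are dense. So birational presheaves are Nisnevich sheaves, and $\bir$
inverts motivic equivalences. It also inverts $\Gm\times U\subset\A^1\times U\to U$, so
it kills $\Gm\wedge U_+$.

(2) The maps that define birationality are stable under products with smooth schemes.
Hence the birational localization of presheaves of spaces preserves finite products. It
thus induces a localization of commutative group objects, that is, of objectwise
connective objects of $\cP$, onto the birational ones. By (1), this localization is
$\bir$. So $\Omega^\infty P\to\Omega^\infty\bir P$ is a birational equivalence, and
$\Sigma^\infty$ preserves these.

(3) The $\Gm$-loops of $\omega_jE$ vanish, so it receives no nonzero maps from
$1$-effective objects. Apply \eqref{eq:purity} with $n=1$.
\end{proof}

Let $\Phi$ be one of the following functors from $\cP$ to spectra: the Nisnevich stalk at
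a point of a smooth scheme, or $P\mapsto(\bir P)(U)$ for a connected $U\in\Sm/k$. In both
cases:
\begin{itemize}
\item[(a)] $\Phi$ preserves colimits and connectivity, inverts isomorphisms on homotopy
sheaves, and $\Phi(\Z)=\Z$;
\item[(b)] if $P$ is objectwise connective, the counit
$\Sigma^\infty\Omega^\infty\Phi P\to\Phi P$ factors through
$\Phi(\Sigma^\infty\Omega^\infty P)\to\Phi P$.
\end{itemize}
For stalks this is clear, and for $\bir$ it follows from Lemma~\ref{lem:bir} (1) and (2).
Put
\[\Phi_{i,j}(E)=\pi_i\Phi(\omega_jE).\]
These groups form a homology theory on $\SH(k)$ that commutes with filtered colimits. If
$E$ is $d$-connective, they vanish for $i<d$.

Fix a prime $\ell$ invertible in $k$. Let $M_n=\MGL/(\ell,a_1,\dots,a_n)$, so that
$M_0=\MGL/\ell$ and $\colim_nM_n=\Lambda/\ell$. For $n\geq1$ there are exact sequences
\begin{multline}\label{eq:les}
\Phi_{i-n,j-n}(M_{n-1})\xrightarrow{a_n}\Phi_{i,j}(M_{n-1})\to\Phi_{i,j}(M_n)\\
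\to\Phi_{i-n-1,j-n}(M_{n-1})\xrightarrow{a_n}\Phi_{i-1,j}(M_{n-1}).
\end{multline}

\begin{proposition}\label{prop:dec}
The group $\Phi_{0,0}(M_0)$ is generated by the unit. If $j\geq0$ and
$(i,j)\neq(0,0)$, then
\[\Phi_{i,j}(M_0)=\sum_{n\geq1}a_n\,\Phi_{i-n,j-n}(M_0).\]
\end{proposition}

\begin{proof}
Let $P$ be the objectwise $1$-connective cover of $\omega_j\MGL$. By Lemma~\ref{lem:MGL}
and (a), $\Phi$ takes the cofiber of $P\to\omega_j\MGL$ to $\Z$ if $j=0$ and to $0$ if
$j>0$. This proves the first claim. It also shows that, for $(i,j)\neq(0,0)$, any
$\xi\in\Phi_{i,j}(M_0)$ comes from $\pi_i(\Phi P/\ell)$.

For a $1$-connective spectrum $K$, the counit $\Sigma^\infty\Omega^\infty K\to K$ is
surjective on mod $\ell$ homotopy groups: classes of degree $1$ are represented by maps
from $S^1$, and classes of higher degree by maps from Moore spaces. By (b), $\xi$
therefore comes from $\pi_i(\Phi(\Sigma^\infty\Omega^\infty P)/\ell)$. The pointed
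presheaf $\Omega^\infty P$ is objectwise connected, so it is a filtered colimit of
presheaves $X$ built by finite colimits from the $S^1\wedge U_+$. Hence
$\xi=x_*(\zeta)$ for such an $X$, a map $x\colon\Sigma^\infty X\to\omega_j\MGL$, and a
class $\zeta\in\pi_i(\Phi(\Sigma^\infty X)/\ell)$.

The map $x$ is an element of $\MGL^{0,0}(\Gm^{\wedge j}\wedge X)$. Applying
Proposition~\ref{prop:quillen} twice, we can write it as a finite sum
\[x=\ell^2x_0+\sum_{n\geq1}a_nx_n,\qquad
x_n\colon\Sigma^\infty X\to\Sigma^n\omega_{j-n}\MGL.\]
Since $\ell^2$ annihilates mod $\ell$ homotopy groups,
$\xi=\sum_{n\geq1}a_n\,x_{n*}(\zeta)$.
\end{proof}

\begin{corollary}\label{cor:line}
$\spi_i(\Lambda/\ell)_j=0$ for $j>i$.
\end{corollary}

\begin{proof}
Let $\Phi$ be a stalk. The groups $\Phi_{i,j}(M_0)$ with $j>i$ vanish for $i<0$, and then
for all $i$ by Proposition~\ref{prop:dec} and induction. By \eqref{eq:les}, the same holds
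for every $M_n$ and hence for their colimit.
\end{proof}

\section{The Hopkins--Morel equivalence}\label{sec:HM}

We keep the prime $\ell$ and let $F$ be the fiber of $\varphi/\ell$. Write $h_{i,j}$ for
the groups $\Phi_{i,j}$ attached to $\Phi=(\bir-)(U)$, where $U$ is any connected smooth
scheme. By \eqref{eq:weights} and Lemmas \ref{lem:HZ} and~\ref{lem:bir} (1),
\begin{equation}\label{eq:hHZ}
h_{**}(H\Z)=\Z,\quad\text{concentrated in bidegree }(0,0).
\end{equation}
Since $\varphi$ preserves the unit, $h_{**}(\Lambda/\ell)\to h_{**}(H\Z/\ell)=\Z/\ell$ is
onto, and its kernel is $h_{**}(F)$.

\begin{lemma}\label{lem:count}
If $F$ is $d$-connective, then $h_{d,j}(F)=0$ for all $j\geq0$.
\end{lemma}

\begin{proof}
We first show that $h_{i,j}(M_0)=0$ for $i<d$ and $j<0$. Suppose that $i$ is the least
integer for which some $h_{i,j}(M_0)$ with $j<0$ is nonzero. By \eqref{eq:les} and
induction on $n$, in negative weights the map $h_{**}(M_0)\to h_{**}(M_n)$ is bijective in
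degrees $\leq i$. So $h_{i,j}(F)=h_{i,j}(\Lambda/\ell)\neq0$, which forces $i\geq d$.

Let $\mathcal R$ be the set of $(i,j)$ with $i<d$, or with $i=d$ and $j\geq0$. Place
$L_n$ in bidegree $(n,n)$. We claim that $L/\ell\to h_{**}(M_0)$ is bijective in the
bidegrees of $\mathcal R$. Surjectivity follows by induction on $i$, from the previous
paragraph if $j<0$ and from Proposition~\ref{prop:dec} if $j\geq0$. For injectivity we
count. By \eqref{eq:hurewicz} and \eqref{eq:hHZ}, there is a homomorphism
\[h_{n,n}(\MGL)\to h_{n,n}(H\Z\wedge\MGL)=\Z[b_1,b_2,\dotsc]_n.\]
Its image contains the Hurewicz image of $L_n$, so it is free abelian of the same rank as
$L_n$. The subgroup $h_{n,n}(\MGL)/\ell$ of $h_{n,n}(M_0)$ thus has at least as many
elements as the finite group $L_n/\ell$. This proves the claim.

If $(i,j)\in\mathcal R$, then all bidegrees in \eqref{eq:les} lie in $\mathcal R$. As
$a_1,a_2,\dotsc$ is a regular sequence in $L/\ell$, induction on $n$ shows that
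$L/(\ell,a_1,\dots,a_n)\to h_{**}(M_n)$ is bijective on $\mathcal R$. In the colimit,
$h_{**}(\Lambda/\ell)$ agrees with $\Z/\ell$ on $\mathcal R$, so $h_{**}(F)$ vanishes
there.
\end{proof}

\begin{proposition}\label{prop:modl}
The map $\varphi/\ell$ is an equivalence.
\end{proposition}

\begin{proof}
The spectrum $F$ is $(-1)$-connective, and it is effective by Lemmas \ref{lem:HZ}
and~\ref{lem:MGL}. Suppose that it is $d$-connective, and let $E=F_{\leq d}$. By (M1), it
suffices to show that $E=0$.

The homotopy sheaves of $E$ are concentrated in degree $d$. By Corollary~\ref{cor:line}
and \eqref{eq:weights}, $\omega_jE=0$ for large $j$. Suppose that $j\geq0$ and
$\omega_{j+1}E=0$. Then $\omega_jE$ is birational by Lemma~\ref{lem:bir} (3). So for every
connected $U$, Lemma~\ref{lem:count} gives
\[\pi_d(\omega_jE)(U)=h_{d,j}(E)=h_{d,j}(F)=0,\]
and hence $\omega_jE=0$. By descending induction, $\omega_0E=0$. Every map from an
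effective spectrum to $E$ is therefore zero. But $F\to E$ is an isomorphism on $\spi_d$,
so $E=0$.
\end{proof}

\begin{lemma}\label{lem:Q}
The map $\varphi\otimes\Q$ is an equivalence.
\end{lemma}

\begin{proof}
We use the following known fact: if $E$ is an oriented rational ring spectrum over $k$,
then $E\to H\Q\wedge E$ is an equivalence \cite[Corollary 14.2.16 and Theorem 16.1.4]{CD}.
Applied to $\MGL\otimes\Q$ and to $H\Q$, it identifies $\varphi\otimes\Q$ with
$H\Q\wedge\varphi$ and shows that $H\Q\to H\Q\wedge H\Z$ is an equivalence. The map
$H\Q\to H\Q\wedge\Lambda$ is also an equivalence, by \eqref{eq:hurewicz}, because the
$a_n$ are polynomial generators of $\Q[b_1,b_2,\dotsc]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over a perfect field, Proposition~\ref{prop:modl} shows that the fiber of $\varphi[1/c]$
is rational, so it vanishes by Lemma~\ref{lem:Q}.

In general, $S$ is a cofiltered limit of smooth schemes over a field $K$, with affine
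dominant transition maps. So is $\Spec K$ over the prime field $k$, since $k$ is perfect.
Let $g$ be either of the morphisms $S\to\Spec K$ and $\Spec K\to\Spec k$. A smooth scheme
$Y$ over the source of $g$ is a limit of smooth schemes $Y_\alpha$ over the target, and
the pullback of a presheaf $P$ is given by $(g^*P)(Y)=\colim_\alpha P(Y_\alpha)$. Finite
correspondences satisfy this formula \cite[Proposition 9.3.9]{CD}. Thus $g^*$ preserves
the spaces $\Z_\tr(\A^n)/\Z_\tr(\A^n\minus0)$ and their bonding maps, and
$g^*H\Z\simeq H\Z$. It also preserves $\MGL$ and the $a_n$, hence $\Lambda$. The pullback
of $\varphi$ from $k$ to $S$ is therefore a unit-preserving map $\Lambda\to H\Z$ that
becomes an equivalence after inverting $c$.

The same colimit formula computes the cohomology of $Y$ with coefficients in a pulled
back spectrum \cite[\S4.3]{CD}. Hence $[\Sigma^iT^n,H\Z]=0$ over $S$ for $n\geq1$ and all
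$i$, and uniqueness follows from Lemma~\ref{lem:MGL} as before.
\end{proof}

\section{A supplement at the characteristic}\label{sec:p}

Let $k$ be perfect of characteristic $p>0$. The only step above that fails for $\ell=p$
is Proposition~\ref{prop:quillen}. We prove a substitute by letting $\alpha_p$ translate
the parameter of a $(p-1)$-jet.

We need pushforwards. For an $\MGL$-module $E$ and a closed subset $Z$ of a smooth scheme
$Y$, the group $E_Z^{**}(Y)$ is the Borel--Moore homology of $Z$, up to a shift. So there
are functorial pushforwards for maps that are proper on the supports, and they satisfy the
projection formula \cite{Deg}. For $Z$ proper, we write $\int_Z$ for the pushforward to
$\Spec k$. For a $\PP^n$-bundle $q\colon\PP(\mathcal E)\to Y$, Quillen's formula
\cite{Qui69,Pan} shows that, modulo $I\cdot\MGL^{**}(Y)$,
\begin{equation}\label{eq:push}
q_*c_1(\cO(1))^i\equiv0\quad(i<n),\qquad q_*c_1(\cO(1))^n\equiv1.
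\end{equation}

\begin{lemma}\label{lem:quot}
Let $r\geq0$, $n=(p-1)(r+1)-1$, and $D=\Gm^{r+1}\times\PP^n$. There is a finite flat
universal homeomorphism $\pi\colon D\to\bar D$ of degree $p$, with $\bar D\in\Sm/k$, such
that
\begin{enumerate}
\item $\pi^*(\pi_*\cO/\cO)\cong\cO(1)\oplus\dots\oplus\cO(p-1)$;
\item $\cO(1)$ descends to $\bar D$;
\item $\pi_*(1)\in(p,I)\MGL^{**}(\bar D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\Gm^{r+1}\times(\A^{n+1}\minus0)$, with coordinates $v_i$ and $w_{ij}$ for
$0\leq i\leq r$ and $1\leq j\leq p-1$. Let $\Gm$ scale the $w_{ij}$, and let
$\epsilon\in\alpha_p$ act by
\[v_i\mapsto v_i\prod_j(1-\epsilon w_{ij}),\qquad
w_{ij}\mapsto w_{ij}/(1-\epsilon w_{ij}).\]
This is the effect of the substitution $s\mapsto s+\epsilon$ on the factored polynomials
$v_i\prod_j(1-sw_{ij})$, and it defines an action of $\Gamma=\alpha_p\rtimes\Gm$. The
induced groupoid on $D=W/\Gm$ is the $(p-1)$st infinitesimal neighborhood of the zero
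section in $\cO(-1)$.

This groupoid is an equivalence relation provided that the tangent vector
$(-v_i\sum_jw_{ij},\,w_{ij}^2)$ is never proportional to $(0,w_{ij})$. If it were, the
nonzero $w_{ij}$ would all be equal and every sum $\sum_jw_{ij}$ would vanish. That is
impossible, since some sum has between $1$ and $p-1$ nonzero terms. So the quotient
$\pi\colon D\to\bar D$ exists and is finite flat of degree $p$
\cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}. It is a universal homeomorphism, $\bar D$ is smooth
by flat descent of regularity, and $W\to\bar D$ is a $\Gamma$-torsor.

The description of $D\times_{\bar D}D$ gives (1), and the character $\Gamma\to\Gm$ gives
(2). The group $\Gamma\subset\mathrm{GL}_2$ acts on $\PP^1$, and $\Gamma/\Gm$ is the
subscheme $s^p=0$. Hence $D$ is a divisor of relative degree $p$ in a $\PP^1$-bundle
$q\colon\PP(\mathcal E)\to\bar D$. Its class is $c_1(\cO(p)\otimes q^*\mathcal M)$ for a
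line bundle $\mathcal M$, which is $p\,c_1(\cO(1))+q^*c_1(\mathcal M)$ modulo $I$. Now (3)
follows from \eqref{eq:push}.
\end{proof}

\begin{proposition}\label{prop:p}
Let $X$ be a compact pointed motivic space and let $A=\MGL^{**}(\Gm\wedge X)$. Then
$\MGL^{0,0}(\Gm\wedge X)\subset(p,I)A$.
\end{proposition}

\begin{proof}
Given $x$, choose $f\colon T^r\wedge\Gm\wedge X\to\Th(V)$ as in \S\ref{sub:euler}, with
$\ell=p$. Take $\pi$ from Lemma~\ref{lem:quot}, put $Q=\pi_*\cO/\cO$, and note that
$n\geq m$. With $E=\underline{\mathrm{Hom}}(\Sigma^\infty X,\MGL)$, we identify $A$ with
$E^{**}(\Spec k)$ and view $\theta_Q$ in $E^{**}(\bar D)$, shifting degrees.

For a pointed Nisnevich sheaf $Y$ over $k$, let $N(Y)=\pi_*(Y_D)$, and let
$\delta\colon Y_{\bar D}\to N(Y)$ be the unit. On schemes, $N$ is the Weil restriction $R$.
Base change along $\pi$ preserves henselian local schemes, so $N$ preserves colimits as
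well as finite products. As $R\A^1$ is a vector bundle, $N$ descends to motivic spaces.
The class $\thom(RV)$ pulls back to $N\Th(V)=RV/R(V\minus G)$, where it satisfies
\eqref{eq:diag}. Thus $\sigma^r\theta_Q$ is the pullback under $\delta$ of a class on
$N(T^r\wedge\Gm\wedge X)$. Suspending once and restricting to $N(T^{r+1})\wedge X$, we
obtain
\[z\in E^{**}(N(T^{r+1}))\quad\text{with}\quad\delta^*z=\sigma^{r+1}\theta_Q.\]

The map $v-1\colon D\to\A^{r+1}$ has zero locus $Z=\{1\}\times\PP^n$. Let
$\bar Z=\pi(Z)$. By adjunction, $v-1$ gives a section of $R\A^{r+1}$, hence a map
$s\colon\bar D/(\bar D\minus\bar Z)\to N(T^{r+1})$. Put
$y=s^*z\in E^{**}_{\bar Z}(\bar D)$. The counit $\pi^*R\A^{r+1}\to\A^{r+1}_D$ is a vector
bundle. The preimage of $\A^{r+1}\minus0$ under it is $\pi^*R(\A^{r+1}\minus0)$, because
the diagonal of $\pi$ is a nilimmersion. So the counit
$\pi^*N(T^{r+1})\to T^{r+1}_D$ is an equivalence. It carries $\pi^*\delta$ to the identity
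and $\pi^*s$ to $v-1$. Therefore
\[\pi^*y=(v-1)^*\sigma^{r+1}\cdot\pi^*\theta_Q\in E^{**}_Z(D),\]
which by Lemma~\ref{lem:quot} (1) corresponds to $\theta\in E^{**}(\PP^n)$ under purity.

By Lemma~\ref{lem:quot} (2), $t=\pi^*\bar t$ for some $\bar t$. Using \eqref{eq:top},
\eqref{eq:push} and the projection formula, we get modulo $IA$
\[ux\equiv\theta_m\equiv\int_Zt^{n-m}\theta
=\int_{\bar Z}\pi_*(1)\,\bar t^{\,n-m}y.\]
The last term lies in $(p,I)A$ by Lemma~\ref{lem:quot} (3), and $u$ is prime to $p$.
\end{proof}

\begin{theorem}[Bachmann--Hopkins]
For $S$ essentially smooth over a field, $\varphi\colon\Lambda\to H\Z$ is an equivalence.
\end{theorem}

\begin{proof}
It remains to prove Proposition~\ref{prop:modl} for $\ell=p$. With
Proposition~\ref{prop:p} in place of Proposition~\ref{prop:quillen}, the proof of
Proposition~\ref{prop:dec} works for $j>0$. This is all that Corollary~\ref{cor:line}
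uses. The case $j=0$ is needed only for the birational groups, and here we appeal to two
theorems of Levine \cite[Theorems 9.0.3 and 10.5.1]{Lev} (see also \cite{BE}): the fiber
of $\one\to H\Z$ is $1$-effective, and $\omega_0$ preserves $1$-effective objects.
Together with Lemma~\ref{lem:MGL}, they give
$\bir\omega_0\MGL\simeq\bir\omega_0H\Z=\Z$, so $h_{i,0}(\MGL/p)=0$ for $i\neq0$. The
arguments of \S\ref{sec:HM} now apply unchanged.
\end{proof}

\end{document}
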